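\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{mathtools}
\usepackage{booktabs}
\usepackage{xspace}

\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Ag}{\mathsf{Ag}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\KMTL}{\mathrm{KMTL}}
\newcommand{\KMTLone}{\mathrm{KMTL}_1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Know}{\mathsf{Know}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\dinit}{d_{\mathsf{init}}}
\newcommand{\dfinal}{d_{\mathsf{final}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}\xspace}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}

\title{Agent-Alternation-Free Epistemic Metric Temporal Logic with Past: A Short Proof of EXPSPACE-Completeness}
\author{Claude}{}{}{}{}
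\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Epistemic Metric Temporal Logic with Past}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bollig, F\"ugger, Nowak, and Zeinaty:
under synchronous perfect recall, model checking B\"uchi automata against
agent-alternation-free epistemic metric temporal logic with past is
\EXPSPACE-complete. For the lower bound, a hidden periodic bit sequence names
one column of a tiling, and the model inspects only that column. The resulting
formula is a one-line opacity requirement with a single knowledge operator and
no metric bounds. For the upper bound, one tableau guesses the values of all
knowledge subformulas, and each agent is allowed to observe the guesses about
its own knowledge. One subset construction per agent then serves every nesting
level, and wrong guesses are excluded by deleting states from it.
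\end{abstract}

\section{Introduction}
\label{sec:introduction}

An observer who sees only part of an execution may still be able to deduce
facts about its past. Diagnosability demands such a deduction after every
fault~\cite{SampathSLST95}, and opacity forbids it for a
secret~\cite{BryansKMR08}. With a knowledge operator $K_a$ and a past
modality $\Diamond^-$, the two requirements read
$\Box(f\rightarrow\Diamond_{[0,D]}K_a\Diamond^-f)$ and
$\Box\neg K_a\Diamond^-\mathit{sec}$. Neither speaks about what one agent knows
of another agent's knowledge.

This restriction matters for model checking under perfect recall. The general
problem is nonelementary~\cite{MeydenS99,BozzelliMM24}. For future-only
formulas without metric bounds, it drops to \PSPACE when there is one
agent~\cite{EngelhardtGM07} or, more generally, no alternation between
agents~\cite{BozzelliMM24}. Bollig, F\"ugger, Nowak, and
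Zeinaty~\cite{BolligFNZ26} added past operators and the first-time metric
operators of~\cite{AlsmannL25} to the alternation-free fragment. They proved
that the resulting logic $\KMTLone$ has an \EXPSPACE-complete model-checking
problem. We know of no other proof of this theorem.

Their lower bound describes a tiling by temporal formulas for the column
counter, the corners, the horizontal constraints, and a pair of hidden tags.
Their upper bound builds a temporal automaton and an observer for each
occurrence of a knowledge operator. An observer takes the verdicts of the
observers nested in it as input. The construction therefore needs tuples of
observers, an update order on these tuples, and a notion of liveness relative
to a tuple, all defined by mutual recursion.

We prove the same theorem, with the same restrictions on the hard instances,
by two simplifications:
\begin{enumerate}[(1)]
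\item In the lower bound, knowledge quantifies over a column number. Once that
      number is written next to every cell, a small finite automaton can check
      all constraints on the column, including the counter increment. The
      formula only has to say that the hidden number never changes.
\item In the upper bound, the values of knowledge subformulas are guessed, and
      the guesses for $K_a$ are made visible to $a$. The subset construction
      for $a$ is then defined once, before any knowledge formula is evaluated.
      Each knowledge subformula merely removes some of its states, and one
      induction proves that the right ones remain.
\end{enumerate}

Several ingredients come from earlier work. From~\cite{BolligFNZ26} we keep the
choice of tiling problem, the capped counters for metric operators, the use of
sets of combined model and formula states with a test for accepting
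continuations, and the recursive use of Savitch's algorithm. The tableau is
otherwise the classical one~\cite{LichtensteinPZ85,VardiW94}. Relating tableau
states that agree on an agent's knowledge formulas is familiar from
completeness proofs~\cite{HalpernMV04}, and treating subformulas from the
inside out on a fixed graph is familiar from branching-time model
checking~\cite{EmersonL87}. Tiling reductions in which an opponent names a
column appear, for example, in~\cite{BjorklundSSK13}, and corridor tiling is
reduced to universal projection of automata in~\cite{HaaseP23}. Our proofs
use only two external results: the hardness of corridor tiling and Savitch's
algorithm.

\paragraph*{Outline}
\Cref{sec:logic} recalls the logic. The lower bound is proved in
\Cref{sec:lower-bound} and the upper bound in \Cref{sec:upper-bound}.
\Cref{sec:conclusion} contains closing remarks.

\section{The Logic \texorpdfstring{$\KMTLone$}{KMTL\_1} and its Model-Checking Problem}
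\label{sec:logic}

The definitions are those of~\cite{BolligFNZ26}. Let $\AP$ be a finite set of
propositions and $\Ag$ a finite set of agents, where agent $a$ sees the
propositions in $\AP_a\subseteq\AP$. We consider words
$w=\sigma_1\sigma_2\ldots$ over $2^{\AP}$, with positions $i\ge1$.

\begin{definition}[Models and observations]
A \emph{model} is a B\"uchi automaton $\M=(Q,Q_0,\Delta,F)$ with
$\Delta\subseteq Q\times2^{\AP}\times Q$. Its language $L(\M)$ consists of the
labels of the infinite paths that start in $Q_0$ and visit $F$ infinitely
often. We write $(w,i)\sim_a(w',i)$ if
$\sigma_t\cap\AP_a=\sigma'_t\cap\AP_a$ for all $t\le i$.
\end{definition}

\begin{definition}[Formulas and satisfaction]
The syntax of $\KMTL$ is
\[
\varphi ::= \top \mid p \mid \neg\varphi \mid \varphi\wedge\varphi
\mid X\varphi \mid Y\varphi \mid \varphi\,U^1_I\,\varphi
\mid \varphi\,S^1_I\,\varphi \mid K_a\varphi .
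\]
Here $p\in\AP$, $a\in\Ag$, and $I\subseteq\Nat$ is a nonempty interval
$[\ell,h]$ or $[\ell,\infty)$ with endpoints written in binary. For
$w\in L(\M)$ and $i\ge1$, Boolean connectives are read as usual, and
\[
\begin{array}{lcl}
w,i\models p &\text{iff}& p\in\sigma_i,\\
w,i\models X\alpha &\text{iff}& w,i+1\models\alpha,\\
w,i\models Y\alpha &\text{iff}& i>1\text{ and }w,i-1\models\alpha,\\
w,i\models \alpha\,U^1_I\,\beta &\text{iff}&
  \text{some }j\ge i\text{ has }j-i\in I\text{ and }w,j\models\beta,\\
  &&\text{and }w,t\models\alpha\wedge\neg\beta\text{ whenever }i\le t<j,\\
w,i\models \alpha\,S^1_I\,\beta &\text{iff}&
  \text{some }1\le j\le i\text{ has }i-j\in I\text{ and }w,j\models\beta,\\
  &&\text{and }w,t\models\alpha\wedge\neg\beta\text{ whenever }j<t\le i,\\
w,i\models K_a\alpha &\text{iff}&
  w',i\models\alpha\text{ for every }w'\in L(\M)\text{ with }(w,i)\sim_a(w',i).
\end{array}
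\]
\end{definition}

We abbreviate $\Diamond_I\alpha:=\top\,U^1_I\,\alpha$,
$\Diamond^-\alpha:=\top\,S^1_\Nat\,\alpha$,
$\Box\alpha:=\neg\Diamond_\Nat\neg\alpha$, and
$\Box^-\alpha:=\neg\Diamond^-\neg\alpha$, and we write $Y^m$ for $m$ nested
copies of $Y$. Since $\sim_a$ is an equivalence relation, a formula
$K_a\alpha$ has the same value at $(w,i)$ and $(w',i)$ whenever
$(w,i)\sim_a(w',i)$.

\begin{definition}[Model checking for $\KMTLone$]
A formula belongs to the \emph{agent-alternation-free} fragment $\KMTLone$ if,
in each of its subformulas $K_a\psi$, all knowledge operators of $\psi$ have
the agent $a$. The model-checking problem takes $\AP$, $\Ag$, the sets $\AP_a$,
an explicitly listed model $\M$, and $\varphi\in\KMTLone$. It asks whether
$\M\models\varphi$, that is, whether $w,1\models\varphi$ for all $w\in L(\M)$.
\end{definition}

\section{EXPSPACE Lower Bound}
\label{sec:lower-bound}

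An instance $\mathcal T$ of \emph{exponential-width corridor tiling} consists
of a finite set $T$ of tiles with four coloured edges, two tiles
$\dinit,\dfinal\in T$, and a number $m\ge1$ in unary. A \emph{solution} fills a
grid with columns $0,\ldots,2^m-1$ and some positive number of rows, so that
touching edges have equal colours, the bottom-left tile is $\dinit$, and the
top-right tile is $\dfinal$. Deciding whether a solution exists is
\EXPSPACE-complete (see~\cite{LMS2002,HaaseP23}).

\paragraph*{The model}
Let $\AP=T\cup\{b,c,\ok\}$. The only agent $a$ sees $\AP_a=T\cup\{b\}$. Let
$\Gamma$ be the set of the $4|T|$ letters that consist of one tile and a subset
of $\{b,c\}$.

A word of length $km$ over $\Gamma$ splits into $k$ \emph{blocks} of $m$
letters. Block $t$ carries the tile $d_t$ of its last letter and two numbers
$x_t,y_t\in\{0,\ldots,2^m-1\}$. These are written in binary by $b$ and $c$,
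respectively, with the least significant bit first. The visible number $x_t$ is
meant to be the column of $d_t$, and the hidden number $y_t$ the column under
inspection. Block $t$ is \emph{selected} if $x_t=y_t$. A word \emph{passes} if
it consists of $k\ge1$ blocks and satisfies the following conditions:
\begin{enumerate}[(i)]
\item $(d_1,x_1)=(\dinit,0)$ and $(d_k,x_k)=(\dfinal,2^m-1)$.
\item If block $t<k$ is selected, then $x_{t+1}=(y_{t+1}+1)\bmod 2^m$ and,
      unless $x_{t+1}=0$, the right colour of $d_t$ is the left colour of
      $d_{t+1}$.
\item If blocks $t<t'$ are selected and none between them is, then the top
      colour of $d_t$ is the bottom colour of $d_{t'}$.
\end{enumerate}

Every numerical test here concerns a single block and can be done bit by bit
with constant memory. Beyond that, it suffices to store the position within the
block, the tiles of the previous block and of the last selected block, and a
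constant number of flags. So we can build, in polynomial time, a complete
deterministic finite automaton with $O(m|T|^2)$ states that recognises the
passing words.

To obtain $\M_{\mathcal T}$, add $\ok$ to the label of each transition that
enters a final state, and then declare all states accepting. Thus
$L(\M_{\mathcal T})$ consists of all infinite words over $\Gamma$, with $\ok$
added exactly at the ends of their passing prefixes.

\paragraph*{The formula}
We take
\[
  \varphi_m:=\Box\neg K_a(\Per\rightarrow\ok),
  \qquad\text{where}\quad
  \Per:=\Box^-\bigl(Y^m\top\rightarrow(c\leftrightarrow Y^mc)\bigr).
\]
The formula $\Per$ says that $c$ has had period $m$ so far.

\begin{lemma}[Hidden-column test]
\label{lem:column}
Let $w\in L(\M_{\mathcal T})$ and $i\ge1$. Then
$w,i\models K_a(\Per\rightarrow\ok)$ iff $i=km$ for some $k$ and
$d_1,\ldots,d_k$ list a solution row by row, from bottom left to top right,
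with $x_t$ the column of $d_t$.
\end{lemma}

\begin{proof}
The words that $a$ cannot tell from $w$ at $i$ agree with $w$ on the tiles and
on $b$ up to $i$, and their values of $c$ are arbitrary. If $m$ does not divide
$i$, then $\ok$ is false at $i$ in all of them, while those without any $c$
satisfy $\Per$. So the knowledge formula fails. If $i=km$, then $\Per$ says
that $y_1=\dots=y_k$. So the knowledge formula holds iff, for every $y<2^m$,
the prefix passes when all $y_t$ are set to $y$.

Suppose that it passes for every $y$. Condition~(ii) with $y=x_t$ gives
$x_{t+1}=(x_t+1)\bmod2^m$ for each $t<k$. By~(i), the blocks therefore form
complete rows, $x_t$ is the column of $d_t$, and the corners are as required.
In such a layout, $y$ selects exactly the blocks of column $y$. Then (ii) says
that this column matches the column to its right, if there is one, and (iii)
says that its tiles match vertically. Hence the tiles form a solution.
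Conversely, the same reading of (i)--(iii) shows that the listing of a solution
passes for every $y$.
\end{proof}

\begin{theorem}[\EXPSPACE-hardness]
\label{thm:lower}
Model checking for $\KMTLone$ is \EXPSPACE-hard. This remains true for models
whose states are all accepting and formulas with one agent, a single occurrence
of $K_a$, no past operator outside its scope, and no interval other than $\Nat$.
\end{theorem}

\begin{proof}
The pair $(\M_{\mathcal T},\varphi_m)$ is computable in polynomial time and
obeys these restrictions. The listing of any solution can be written as a
prefix of a word in $L(\M_{\mathcal T})$. By \Cref{lem:column}, $\mathcal T$
therefore has a solution iff $\M_{\mathcal T}\not\models\varphi_m$. The claim
follows because \EXPSPACE is closed under complement.
\end{proof}

\section{EXPSPACE Upper Bound}
\label{sec:upper-bound}

Fix an instance with model $\M=(Q,Q_0,\Delta,F)$, formula $\varphi$, and total
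size $n$. Let $\Sub$ be the set of subformulas of $\varphi$, and let
$\Know\subseteq\Sub$ contain those of the form $K_a\psi$. We first build a
tableau that evaluates the temporal operators and guesses the formulas in
$\Know$. We then show how to recognise the runs whose guesses are all right.

\paragraph*{The tableau}
Choose $B\ge1$ least such that $B$ exceeds every finite interval endpoint in
$\varphi$. Each \emph{metric} subformula $\gamma=\alpha\,U^1_I\,\beta$ or
$\gamma=\alpha\,S^1_I\,\beta$ gets a counter with values in
$\{0,\ldots,B,\infty\}$. It holds the distance to the witness for $\beta$,
capped at $B$, or $\infty$ if there is no witness. The value $\infty$ lies in
no interval. For $\Lambda\subseteq\Sub$ and a counter value $z$, put
\[
  \step_\gamma(\Lambda,z)=
  \begin{cases}
    0 & \text{if }\beta\in\Lambda,\\
    \min(z+1,B) & \text{if }\beta\notin\Lambda,\ \alpha\in\Lambda,
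                  \text{ and }z\ne\infty,\\
    \infty & \text{otherwise.}
  \end{cases}
\]

\begin{definition}[Tableau]
A \emph{state} $s$ consists of a transition $(q,\sigma,q')\in\Delta$, a set
$\Lambda\subseteq\Sub$, and a counter value $z_\gamma$ for each metric
subformula. We write $\chi\in s$ for $\chi\in\Lambda$. The set $\Lambda$ must
respect $\top$, $\neg$, and $\wedge$, contain a proposition $p\in\Sub$ iff
$p\in\sigma$, and contain a metric subformula $\gamma$ with interval $I$ iff
$z_\gamma\in I$. Let $S$ be the set of states.

There is an edge $s\to s'$ if the transition of $s'$ starts where that of $s$
ends and, for all subformulas of the indicated forms,
\[
\begin{array}{l@{\qquad}l}
  X\alpha\in s\iff\alpha\in s', &
  z_\gamma=\step_\gamma(\Lambda,z'_\gamma)
     \quad\text{for }\gamma=\alpha\,U^1_I\,\beta,\\[0.5ex]
  Y\alpha\in s'\iff\alpha\in s, &
  z'_\gamma=\step_\gamma(\Lambda',z_\gamma)
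     \quad\text{for }\gamma=\alpha\,S^1_I\,\beta.
\end{array}
\]
A state is \emph{initial} if $q\in Q_0$, it contains no formula $Y\alpha$, and
$z_\gamma=\step_\gamma(\Lambda,\infty)$ for each since formula $\gamma$. An
infinite path is \emph{fair} if it has $q\in F$ infinitely often and, for each
until formula $\gamma$, it has $z_\gamma\in\{0,\infty\}$ infinitely often. A
\emph{run} is a fair path from an initial state.
\end{definition}

The transitions along a run $s_1s_2\ldots$ form an accepting path of $\M$, so
they spell a word $w\in L(\M)$. We call $s_i\cap\Know$ the \emph{guesses} at
position $i$. The run is \emph{correct on} $\chi\in\Sub$ if, for all $i$, we
have $\chi\in s_i$ iff $w,i\models\chi$.

\begin{lemma}[Tableau]
\label{lem:tableau}
\leavevmode
\begin{enumerate}[(i)]
\item A run that is correct on all knowledge subformulas of $\chi\in\Sub$ is
      correct on $\chi$.
\item For every $w\in L(\M)$ and every sequence of subsets of $\Know$, some run
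      has the word $w$ and these guesses.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an accepting path of $\M$ and a sequence of guesses. We claim that there is
exactly one way to complete them to a run: going through the remaining
subformulas from the inside out, apply the semantic clause of each to the
entries of its arguments. This gives (ii), and it gives (i) by induction on
$\chi$. The claim is immediate for propositions, Boolean connectives, $X$,
and~$Y$.

Let $\gamma=\alpha\,U^1_I\,\beta$, with the entries for $\alpha$ and $\beta$
already fixed. Given $i$, let $j\ge i$ be the first position with
$\beta\in s_j$ or $\alpha\notin s_j$. Put $\delta_i=\min(j-i,B)$ if $j$ exists
and $\beta\in s_j$, and $\delta_i=\infty$ otherwise. By the choice of $B$, the
semantic clause for $\gamma$ holds at $i$ iff $\delta_i\in I$. The values
$\delta_i$ obey the edge rule. They are also fair, since a finite $\delta_i$
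leads to $\delta_j=0$.

No other counter values are possible. If $j$ exists, the edge rule fixes the
counter at $j$, and from there backwards down to $i$. If $j$ does not exist,
the counter is never $0$ from $i$ on. Fairness then makes it $\infty$ at some
later position, and the edge rule carries $\infty$ back to $i$.

For $\gamma=\alpha\,S^1_I\,\beta$, define $\delta_i$ in the same way from the
last such position $j\le i$ and the distance $i-j$. These values obey the
initial condition and the edge rule, which together determine the counter from
left to right.
\end{proof}

\paragraph*{Information sets}
Fix an agent $a$. For states $r,s\in S$, write $r\approx s$ if their letters
agree on $\AP_a$ \emph{and they contain the same formulas of the form
$K_a\psi$}. For $J\subseteq S$ and $s'\in S$, let
\[
  \post(J,s')=\{r'\in S\mid r'\approx s'\text{ and }r\to r'
                 \text{ for some }r\in J\}.
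\]
The \emph{information sets} of a run $s_1s_2\ldots$ are
\[
  J_1=\{r\in S\mid r\text{ is initial and }r\approx s_1\},
  \qquad
  J_{i+1}=\post(J_i,s_{i+1}).
\]
Thus $J_i$ collects the last states of the paths $r_1\ldots r_i$ with $r_1$
initial and $r_t\approx s_t$ for all $t\le i$. In particular, $s_i\in J_i$, and
$J_1,\ldots,J_i$ depend only on the $\approx$-classes of $s_1,\ldots,s_i$.

\begin{example}[Why guesses are made visible]
Let $L(\M)$ consist of the word $\{p\}^\omega$, so that $K_aYK_ap$ is true at
position $2$. One run wrongly guesses $K_ap$ to be false at position $1$ and
makes no later mistake. Its second state lacks $YK_ap$. If states were compared
by their letters alone, this state would appear to refute $K_aYK_ap$, and no
test of its future would expose it. Under $\approx$, the run is separated from
the correct one at position $1$.
\end{example}

\paragraph*{Pruning}
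Given a family $\G$ of subsets of $S$, call a pair $(s,J)$ \emph{$\G$-live} if
there is a fair path $s\to r_1\to r_2\to\cdots$ such that all the sets
\[
  J,\quad \post(J,r_1),\quad \post(\post(J,r_1),r_2),\quad\ldots
\]
belong to $\G$. List the subformulas of the form $K_a\psi$ by nondecreasing
length as $\eta_1,\ldots,\eta_k$, with $\eta_j=K_a\psi_j$. Because
$\varphi\in\KMTLone$, every knowledge subformula of $\psi_j$ is among
$\eta_1,\ldots,\eta_{j-1}$. Let $\G_0=2^S$, and let $\G_j$ consist of those
$J\in\G_{j-1}$ in which every $r\in J$ satisfies
\begin{equation}
\label{eq:prune}
  \eta_j\notin r
  \quad\Longleftrightarrow\quad
  \text{for some }s\in J,\ \psi_j\notin s\text{ and }(s,J)\text{ is }
  \G_{j-1}\text{-live}.
\end{equation}

\begin{lemma}[Pruning]
\label{lem:pruning}
For $0\le j\le k$, a run is correct on $\eta_1,\ldots,\eta_j$ iff all its
information sets belong to $\G_j$.
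\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$, and call a
run \emph{good} if it is correct on $\eta_1,\ldots,\eta_{j-1}$. By the
induction hypothesis, this means that its information sets belong to
$\G_{j-1}$. By \Cref{lem:tableau}(i), good runs are correct on $\psi_j$.

Both sides of the lemma imply that the run is good. So let $\pi=s_1s_2\ldots$
be a good run with word $w$ and information sets $J_1,J_2,\ldots$, and fix a
position $i$. We show that the following are equivalent:
\begin{enumerate}[(a)]
\item $w,i\not\models\eta_j$.
\item Some good run $\pi'=s'_1s'_2\ldots$ has $\psi_j\notin s'_i$ and
      $s'_t\approx s_t$ for all $t\le i$.
\item For some $s\in J_i$, $\psi_j\notin s$ and $(s,J_i)$ is $\G_{j-1}$-live.
\end{enumerate}

\emph{(a) implies (b).} Take $w'\in L(\M)$ with $(w,i)\sim_a(w',i)$ and
$w',i\not\models\psi_j$. By \Cref{lem:tableau}(ii), some run $\pi'$ with word
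$w'$ guesses $\eta_1,\ldots,\eta_{j-1}$ correctly and copies all other guesses
from $\pi$. It is good, so $\psi_j\notin s'_i$. For $t\le i$ we have
$(w,t)\sim_a(w',t)$, so $\eta_1,\ldots,\eta_{j-1}$ have the same values at $t$
on both words. As both runs are good, $s'_t\approx s_t$.

\emph{(b) implies (a).} The word $w'$ of $\pi'$ lies in $L(\M)$ and satisfies
$(w,i)\sim_a(w',i)$. Since $\pi'$ is correct on $\psi_j$, we have
$w',i\not\models\psi_j$.

\emph{(b) implies (c).} Take $s=s'_i$. The $i$-th information set of $\pi'$ is
$J_i$, so $s\in J_i$. Since $\pi'$ is good, its suffix from position $i$
witnesses liveness.

\emph{(c) implies (b).} As $s\in J_i$, some path $s'_1\ldots s'_i$ from an
initial state ends in $s$ and has $s'_t\approx s_t$ for all $t\le i$. Continue
it by the fair path that witnesses liveness. The first $i$ information sets of
the resulting run are $J_1,\ldots,J_i$, which lie in $\G_{j-1}$ because $\pi$
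is good. The later ones lie in $\G_{j-1}$ by liveness. So this run is good.

Finally, all states of $J_i$ agree with $s_i\in J_i$ on $\eta_j$. For $J=J_i$,
the right side of~\eqref{eq:prune} is (c), which is equivalent to (a). Hence
$J_i\in\G_j$ iff $\pi$ guesses $\eta_j$ correctly at position $i$. This holds
for every $i$, which proves the lemma.
\end{proof}

\paragraph*{Deciding the instance}
We apply the construction to each agent $a$ separately, and write $\G^a$ for
the last family obtained for $a$.

\begin{theorem}[\EXPSPACE upper bound]
\label{thm:upper}
Model checking for $\KMTLone$ belongs to \EXPSPACE.
\end{theorem}

\begin{proof}
By \Cref{lem:pruning}, a run is correct on all of $\Know$ iff, for each agent
$a$, its information sets for $a$ belong to $\G^a$. By \Cref{lem:tableau},
every word of $L(\M)$ has such a run, and every such run is correct on
$\varphi$. So $\M\not\models\varphi$ iff some such run has $\varphi\notin s_1$.

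It remains to bound the space. We have
$|S|\le|\Delta|\cdot(2B+4)^{|\Sub|}=2^{\mathsf{poly}(n)}$, and we compute and
store the tableau. A tuple $(s,(J_a)_{a\in\Ag})$ of a state and one subset of
$S$ per agent takes $N=2^{\mathsf{poly}(n)}$ bits. The search for the run above
is a search for a fair path on these tuples, and a liveness test is a search
for a fair path on pairs $(s,J)$. In both cases, the sets are updated by
$\post$, and a vertex may be used only if its sets pass a membership test.

A fair path starts at a vertex $v$ iff, for some $u$ reachable from $v$, each
fairness condition is met at a vertex of some cycle through $u$. We try all
choices of these vertices and decide reachability with Savitch's
algorithm~\cite{Savitch70}, which is deterministic and uses $O(N^2)$ space on a
graph with $N$-bit vertices. To this we add the space for one membership test
at a time.

The families $\G_j$ are never stored. We decide $J\in\G_j$ from its definition,
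using one membership test for $\G_{j-1}$ and at most $|S|$ liveness tests. The
latter call only membership tests for $\G_{j-1}$. Reusing workspace, each of
the at most $n$ levels of this recursion adds $O(N^2)$ space. The total is
$O(nN^2)=2^{\mathsf{poly}(n)}$.
\end{proof}

\Cref{thm:lower,thm:upper} together give the theorem of~\cite{BolligFNZ26}.

\begin{corollary}[Main theorem]
\label{cor:main}
Under synchronous perfect recall, model checking B\"uchi automata against
$\KMTLone$, with past operators and intervals in binary, is \EXPSPACE-complete.
\end{corollary}

\Cref{tab:comparison} lists the objects that the two proofs construct.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The original proof and the present one.}
\label{tab:comparison}
\begin{tabular}{@{}p{0.22\textwidth}p{0.39\textwidth}p{0.31\textwidth}@{}}
\toprule
 & \textbf{Proof in~\cite{BolligFNZ26}} & \textbf{This paper}\\
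\midrule
Reduction formula & counter, corners, horizontal edges, and two hidden tags
  & periodicity of one hidden bit\\
Temporal automata & one per knowledge occurrence, and one for the top level
  & one\\
Subset constructions & one per knowledge occurrence & one per agent\\
Subset update & calls the liveness tests of inner observers
  & the fixed map $\post$\\
Liveness graph & states with tuples of inner observers & pairs $(s,J)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion and Conclusion}
\label{sec:conclusion}

The lower bound gives slightly more than the original statement. The formula
$\varphi_m$ depends only on the width parameter, and it has the form
$\Box\neg K_a\psi$, where $\psi$ has no future operators, knowledge operators,
or metric bounds. Opacity of a secret given in pure past temporal logic is
therefore already \EXPSPACE-complete.

The upper bound uses the absence of agent alternation in one place: the
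knowledge subformulas of $\psi_j$ belong to the agent of $\eta_j$. Their values
are determined by that agent's observations, so revealing them discards no
counterexample to $\eta_j$. Revealing the value of another agent's knowledge
formula could discard one, and the implication from (a) to (b) in
\Cref{lem:pruning} would then fail.

The pruning argument uses the temporal operators only through
\Cref{lem:tableau}. It thus applies unchanged to other linear-time operators
that admit a tableau with these two properties, and it requires space
polynomial in the sizes of the instance and of that tableau.

\end{document}
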